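\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amsthm,a4wide,enumerate}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\F{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf The basin of attraction of the steady spiral\\
for forced mean curvature motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve pinned at the origin and moving with normal velocity $1+\kappa$ can
rotate as a steady spiral. Forcadel, Imbert and Monneau proved convergence to
this spiral along subsequences of times, for initial curves that are more
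tightly wound and lie at bounded angular distance from it. We determine exactly
which polar graphs converge to it. The criterion is the convergence of an
explicit series, and no subsequence is needed. We also characterize exponential
convergence and convergence modulo rotations, compute the rotation angle up to
bounded errors, and prove a Liouville theorem for ancient solutions.
\end{abstract}

\paragraph{AMS Classification:} 35K55, 35K65, 35B40, 35B53.

\paragraph{Keywords:} spirals, forced mean curvature motion, basin of
attraction, rate of convergence, Liouville theorem.

\section{Introduction}

The polar graph $\{\theta=-U(t,r),\ r\ge0\}$ moves with normal velocity
$1+\kappa$, where $\kappa$ is its curvature, when
\begin{equation}\label{main}
rU_t=\sqrt{1+r^2U_r^2}+U_r\,\frac{2+r^2U_r^2}{1+r^2U_r^2}
+\frac{rU_{rr}}{1+r^2U_r^2}.
\end{equation}
A \emph{solution} on a time interval $I$ is a function such that
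$U,U_t,U_r,U_{rr}$ are continuous in $I\times[0,\infty)$ and \eqref{main} holds
for $r>0$. No growth condition is imposed. A solution of the Cauchy problem is a
solution on $(0,\infty)$ which is continuous up to $t=0$, and we then write
$U_0=U(0,\cdot)$. By \cite[Theorem 1.1]{FIM2}, one exists if, for instance,
$(U_0)_r\in W^{1,\infty}(0,\infty)$ and $1+\kappa=O(r)$ near the origin at
$t=0$.

Forcadel, Imbert and Monneau \cite[Theorem 1.4, Proposition 4.3]{FIM2}
constructed a solution $\lambda t+\Phi(r)$, the steady spiral, with
$\Phi\in C^2([0,\infty))$ and
\begin{equation}\label{Phi}
\frac14\le\lambda\le\frac12,\qquad -\frac12\le\Phi_r\le-\lambda,\qquad
\Phi_r=-\lambda-\frac\lambda r+O(r^{-2})\quad\text{as }r\to\infty.
\end{equation}
This is the only outside result needed to prove our theorems. We normalize
$\Phi(0)=0$ and always write
\[W(t,r)=U(t,r)-\lambda t-\Phi(r).\]
According to \cite[Theorem 1.6]{FIM2}, if
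\begin{equation}\label{old}
|U_0-\Phi|\le C\qquad\text{and}\qquad (U_0)_r\le\Phi_r,
\end{equation}
then every sequence of times going to infinity has a subsequence along which
$W$ tends to a constant. Our aim is to replace \eqref{old} by a necessary and
sufficient condition.

\subsection{Main results}

We measure the size of the initial data by the numbers
\[d_n=\min_{n\le r\le n+1}\big(\lambda\sigma(r)-U_0(r)\big),\quad n\ge0,
\qquad\text{where}\quad\sigma(r)=r-\ln(1+r).\]
Let $A_n$ be the unique real number such that
\begin{equation}\label{An}
\sum_{k=0}^n\exp\Big(-\frac{(d_k+A_n)^3}{24\lambda}\Big)=1,
\end{equation}
and let $A(t)=A_n$ for $\sigma(n)\le t<\sigma(n+1)$. The function $A$ is
non-decreasing, and $d_k+A_n\ge0$ for $k\le n$.

We say that (H) holds if at least one of the following is true:
\begin{enumerate}
\item[(H1)] $\sup\{|U_0(r)-U_0(\rho)|:|r-\rho|\le1\}<\infty$;
\item[(H2)] $U$ extends to a solution on $[-\tau,\infty)$ for some
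$\tau\in(0,1]$.
\end{enumerate}
All uniformly continuous data, and so all data in \cite{FIM2}, satisfy (H1).
Moreover \emph{every} solution satisfies (H2) after an arbitrarily small shift
of the origin of time. The next two theorems therefore cover all solutions: if
(H1) fails, one computes $d_n$ from $U(\tau,\cdot)$ for any $\tau>0$.

\begin{theo}[Sharp conditions for long time convergence]\label{th:conv}
Let $U$ be a solution of the Cauchy problem satisfying {\rm(H)}.
\begin{enumerate}[\upshape i)]
\item There is $a\in\R$ such that $U(t,r)-\lambda t-\Phi(r)\to a$ as
$t\to\infty$, locally uniformly in $r\ge0$, if and only if
\begin{equation}\label{series}
\sum_{n\ge0}\exp\Big(-\frac{(d_n+y)^3}{24\lambda}\Big)<\infty
\qquad\text{for some }y\in\R.
\end{equation}
If \eqref{series} fails, then $U(t,r)-\lambda t\to+\infty$ locally uniformly.
\item There are $a\in\R$ and $\nu>0$ such that
$\max_{[0,R]}|W(t,\cdot)-a|=O(e^{-\nu t})$ for every $R$, if and only if
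$\liminf_{n\to\infty}n^{-1/3}d_n>0$.
\item We have $U(t+t',r)-U(t,0)\to\lambda t'+\Phi(r)$ as $t\to\infty$, locally
uniformly in $(t',r)\in\R\times[0,\infty)$, if and only if $d_n+A_n\to+\infty$.
\end{enumerate}
\end{theo}

\begin{rem}
If $U_0-\Phi$ is bounded, then $d_n=2\lambda n+O(1)$, so $W$ has a single limit
and reaches it exponentially fast. The need for subsequences, anticipated in
\cite[Remark 1.7]{FIM2} by analogy with the heat equation, does not arise.
\end{rem}

Theorem~\ref{th:conv} rests on a formula for the angle at the origin, valid
whether or not $W$ converges.

\begin{theo}[Rotation angle]\label{th:angle}
Under {\rm(H)}, there is a constant $C$ such that
\[A(t-C)-C\le U(t,0)-\lambda t\le A(t+C)+C\qquad\text{for all }t\ge C.\]
\end{theo}

\begin{cor}[Examples]\label{cor:ex}
Assume {\rm(H)} and set $c_*=(24\lambda)^{1/3}$.
\begin{enumerate}[\upshape i)]
\item If $\limsup_{r\to\infty}U_0(r)/r<\lambda$, then $W$ converges
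exponentially fast.
\item If $U_0(r)=\lambda(r-\ln r)-c(\ln r)^{1/3}+O(1)$ at infinity, then $W$
converges if and only if $c\ge c_*$. For $c<c_*$,
$U(t,0)=\lambda t+(c_*-c)(\ln t)^{1/3}+O(1)$.
\item If $U_0(r)=\lambda r+O(1)$, then
$U(t,0)=\lambda t+\lambda\ln t+c_*(\ln t)^{1/3}+O(1)$.
\item If $U_0(r)/r\to\mu\in\R$, then $U(t,0)/t\to\max(\lambda,\mu)$.
\end{enumerate}
In cases {\rm ii)} and {\rm iii)}, $U(t,\cdot)-U(t,0)\to\Phi$ locally uniformly.
\end{cor}

\begin{rem}
The following heuristic explains the constant $24\lambda$. Initial values travel
inward along the curves $t+\sigma(r)=\text{const}$. Those starting near $r=n$
meet the outgoing wave $\lambda t+\Phi+y$ at a radius $R$ with
$2\lambda R=d_n+y+O(1)$. Inside this radius, $W$ approximately solves
$W_t+W_r=(\lambda r)^{-2}W_{rr}$. The fraction that diffuses to the origin
against the drift is about $e^{-\lambda^2R^3/3}$, which is the general term of
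\eqref{series}.
\end{rem}

Our last result concerns ancient solutions.

\begin{theo}[Liouville theorem]\label{th:liou}
Let $U$ be a solution on $(-\infty,0]$ such that
\begin{equation}\label{locosc}
\sup_{t\le0}\ \osc_{[0,R]}U(t,\cdot)<\infty\qquad\text{for every }R>0.
\end{equation}
If $U(0,\cdot)$ is not bounded from below, then $U=\lambda t+\Phi+a$ for some
$a\in\R$.
\end{theo}

\begin{rem}
The Liouville theorem of \cite[Theorem 1.8]{FIM2} concerns globally Lipschitz
solutions on $\R$ with $W$ bounded \emph{and} $U_r\le-\delta<0$. By
Theorem~\ref{th:liou}, either of these two conditions is enough.
\end{rem}

\subsection{Review of the literature}

The law $1+\kappa$ goes back to the model of Burton, Cabrera and Frank
\cite{BCF} for a crystal step ending at a screw dislocation. Steadily rotating
curves have been classified by ODE methods, see for instance \cite{GNOT}. On a
compact annulus, Giga, Ishimura and Kohsaka \cite{GIK} obtained a spiral
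solution and its stability. Mitake and Tran \cite{MT} studied growth rates for
the level set formulation in bounded domains.

Less is known in unbounded domains. The Cauchy problem for \eqref{main} was
solved in \cite{FIM1}, and \cite{FIM2} is the work closest to ours. Li and
Scheel \cite{LS} constructed spirals anchored to a disc and proved that nearby
curves stay nearby. Instabilities caused by higher order terms are studied in
\cite{CLM}. We know of no convergence result for \eqref{main} beyond
\cite[Theorem 1.6]{FIM2}. For Hamilton--Jacobi equations in the whole space,
the influence of the data at infinity on the long time behaviour is discussed
in \cite{BR,BQR}.

Three ideas are borrowed. We view $W$ as a radial function on $\R^3$, as is
done in \cite{FIM2}. Lemma~\ref{lem:pos} is a quantitative form of the usual
proof of the strong maximum principle \cite{Nir}. Lemma~\ref{lem:contr} adapts
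the proof of Harris' ergodic theorem given by Hairer and Mattingly \cite{HM}.

\subsection{Organization of the article}

Section~\ref{s2} contains local estimates that require no gradient bound.
Section~\ref{s3} constructs barriers around the steady spiral, and
Section~\ref{s4} treats the waves coming from infinity.
Theorem~\ref{th:angle} is proved in Section~\ref{s5} and Theorem~\ref{th:liou}
in Section~\ref{s6}. Theorem~\ref{th:conv} and Corollary~\ref{cor:ex} are
proved in Section~\ref{s7}.

\paragraph{Notation.} We write $x^+=\max(x,0)$, $\osc=\sup-\inf$, and
$\ln x=-\infty$ for $x\le0$. The positive constants $c,C$ may change from line
to line. A constant is \emph{universal} if it does not depend on the solution.

\section{Local estimates}\label{s2}

\subsection{The equation and the comparison principle}

Set $D=(1+r^2p^2)^{-1}$, $N=(r^{-2}+p^2)^{1/2}$, $H=N+(1+D)p/r$ and
$H_0=|p|+p/r$, all regarded as functions of $(r,p)$. Equation \eqref{main} is
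$U_t=\F[U]$, where, with $p=V_r$,
\begin{equation}\label{F}
\F[V]=H+DV_{rr}=H_0+(N-|p|)+D\Big(\frac pr+V_{rr}\Big).
\end{equation}
Since $N-|p|=r^{-2}/(N+|p|)$ and $D=(rN)^{-2}$, we have
\begin{gather}
\frac{D|p|}2\le N-|p|\le\min\Big(\frac1r,\frac1{2r^2|p|}\Big),\qquad
D|p|\le\frac1{2r},\qquad Dp^2\le\frac1{r^2},\label{el1}\\
0\le H\le1+2|p|\quad\text{and}\quad D\le\frac1{1+p^2}\qquad
\text{for }r\ge2.\label{el2}
\end{gather}
We shall also use the divergence form
\begin{equation}\label{div}
rU_t=\sqrt{1+r^2U_r^2}+U_r+\big(\arctan(rU_r)\big)_r .
\end{equation}

By \eqref{Phi}, $H(r,\Phi_r)=\lambda+O(r^{-2})$ at infinity, so the identity
$\F[\Phi]=\lambda$ shows that $\Phi_{rr}$ is bounded. Integrating \eqref{Phi}
gives
\begin{equation}\label{gap}
\lambda\sigma(r)-\Phi(r)=2\lambda r+O(1).
\end{equation}
The function $W$ solves
\begin{equation}\label{eqW}
W_t=\NN[W]:=\F[\Phi+W]-\lambda=D(r,\Phi_r+W_r)W_{rr}+b(r,W_r)W_r,
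\end{equation}
where $b(r,z)=\int_0^1(H_p+\Phi_{rr}D_p)(r,\Phi_r+sz)\,ds$. With $w=rp$,
\begin{equation}\label{Hp}
H_p=\frac w{\sqrt{1+w^2}}+\frac1r+\frac{1-w^2}{r(1+w^2)^2},\qquad
D_p=-\frac{2rw}{(1+w^2)^2}.
\end{equation}
If $z\le\lambda/2$, only values $w\le-\lambda r/2$ occur in the integral. Hence
\begin{equation}\label{b}
|b(r,z)+1|\le C/r\qquad\text{for }r>0,\ z\le\lambda/2.
\end{equation}

Sub- and supersolutions are $C^{1,2}$ functions satisfying the corresponding
inequality for $r>0$. No boundary condition is needed at $r=0$.

\begin{lem}[Comparison]\label{lem:comp}
Let $\Omega$ be a bounded, relatively open subset of
$[t_0,t_1]\times[0,\infty)$, let $U$ be a solution, continuous up to $t=t_0$,
and let $V$ be a subsolution in $\Omega$. Assume that $V\le U$ in
$\Omega\cap\{t=t_0\}$ and that $\limsup(V-U)\le0$ at each point of
$\overline\Omega\setminus\Omega$. Then $V\le U$ in $\Omega$. The symmetric
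statement holds for supersolutions.
\end{lem}
\begin{proof}
Otherwise, for some $\e>0$, the function $V-U-\e(t-t_0)$ has a positive maximum
at a point of $\Omega$ with $t>t_0$. There $V_t\ge U_t+\e$, which is impossible
if $r>0$. As $r\to0$ we have $\F[V]=(1+2V_r)/r+V_{rr}+o(1)$. So at $r=0$ we get
$U_r=-\frac12$, $U_t=3U_{rr}$ and $V_r\ge-\frac12$. At a maximum with $r=0$,
this forces $V_r=-\frac12$, and then $V_t\le3V_{rr}\le3U_{rr}=U_t$, a
contradiction.
\end{proof}

\subsection{Decay of the oscillation}

\begin{lem}[Spreading of positivity]\label{lem:pos}
Let $R\ge5$, $0<h\le1$ and $1\le t_2-t_1\le2$. Assume that $v=\pm(W-m)$ is
non-negative in $[t_1,t_2]\times[0,R+1]$, and that $v(t_1,\cdot)\ge\omega>0$ on
a subinterval of $[0,R]$ of length $2h$. Then
$v(t_2,\cdot)\ge c(R,h)\min(\omega,1)$ on $[0,R]$.
\end{lem}
\begin{proof}
Since $W_r(t,0)=0$, the function $v(t,|X|)$ is $C^{1,2}$ for $X\in\R^3$, and
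$v_t=D\Delta v+(b-2D/r)v_r$. By \eqref{Hp}, wherever $|X|\le R+1$ and
$|\nabla v|\le1$, we have $c\le D\le1$ and $v_t\ge D\Delta v-C|\nabla v|$.

Let $X(t)$ move at constant speed along a ray, from the midpoint of the given
interval to any radius in $[0,R]$. In the tube where $\phi=h^2-|X-X(t)|^2$ is
positive, set $z=\frac14\min(\omega,1)e^{-M(t-t_1)}\phi^2$. Then
$|\nabla z|\le1$, and $z\le v$ on the parabolic boundary. As
$\Delta\phi^2=8h^2-20\phi$, the quantity $z_t-D\Delta z+C|\nabla z|$ is at most
a positive multiple of $-M\phi^2+C\phi-8ch^2$. This is negative if $M=M(R,h)$
is large. So $z-v$ has no positive maximum, and we evaluate at $X(t_2)$.
\end{proof}

\begin{lem}[Decay of the oscillation]\label{lem:osc}
For $R\ge5$ there is $c_R>0$ with the following property. If $|W-m|\le\omega$
in $[t_0,t_0+2]\times[0,R+1]$, then for one of the two signs
\[\pm(W(t_0+2,\cdot)-m)\le\omega-c_R\min(\omega,1)\qquad\text{on }[0,R].\]
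\end{lem}
\begin{proof}
Take $m=0$. We claim that, with $C$ universal,
\begin{equation}\label{BV}
\int_{t_0}^{t_0+1}\!\!\int_3^4|W_r|\le C\omega.
\end{equation}
By \eqref{div}, $rW_t=B+\Theta_r$, where
\[B=\sqrt{1+r^2U_r^2}-\sqrt{1+r^2\Phi_r^2}+W_r,\qquad
\Theta=\arctan(rU_r)-\arctan(r\Phi_r).\]
Let $g=\min(1,|W_r|)$. For $2\le r\le5$,
\[B\ge|W_r|-C,\qquad|B|\le C|W_r|,\qquad|\Theta|\le Cg,\qquad
\Theta W_r\ge cg|W_r|.\]
Let $\chi$ be a cut-off function supported in $(2,5)$ and equal to $1$ on
$[3,4]$. Testing with $\chi$ over $[t_0,t_0+1]$ gives
$\iint\chi|W_r|\le C(1+\omega)$. So it remains to consider small $\omega$.

Put $Y=\iint\chi^2g|W_r|$. Then $\iint\chi g\le C\sqrt Y$, and
$\iint\chi^2|W_r|\le Y+C\sqrt Y$ because $|W_r|\le g|W_r|+g$. Testing with
$\chi^2W$ gives $cY\le C\omega^2+C\omega(Y+\sqrt Y)$. For small $\omega$ this
implies $Y\le C\omega^2$, and \eqref{BV} follows.

By \eqref{BV}, there are a time $t_1\in[t_0,t_0+1]$ and an interval of universal
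length in $[3,4]$ on which $\osc W(t_1,\cdot)\le\omega/2$. On this interval, one
of the functions $\omega\mp W$ is at least $\omega/2$. We apply
Lemma~\ref{lem:pos} to it.
\end{proof}

\section{Barriers around the steady spiral}\label{s3}

In this section all constants are universal, and sub- and supersolutions refer
to \eqref{eqW}.

\subsection{Persistence of lower bounds}

\begin{lem}[Persistence]\label{lem:pers}
There are $K\ge4$ and $R_1\ge5$, with $\delta_0:=1/\cosh R_1\le1/(2K)$, such
that for $0<\delta\le\delta_0$ and $0<\nu\le\frac14$ the function
\[Z=\ln\big(1-\delta e^{-\nu(t-t_0)}\cosh r\big),\qquad t\ge t_0,\]
has the following properties.
\begin{enumerate}[\upshape i)]
\item It is a subsolution where it is finite and $r\ge R_1$.
\item If $\nu=\frac14$ and $W\ge m+Z$ at time $t_0$, then $W\ge m-K\delta+Z$
for all $t\ge t_0$.
\end{enumerate}
\end{lem}
\begin{proof}
With $u=e^{-Z}-1$ we have $Z_t=\nu u$, $Z_r=-u\tanh r$ and $Z_{rr}=-u-Z_r^2$.
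Also $D\le r^{-2}(\lambda+|Z_r|)^{-2}$. By \eqref{b}, there is $R_*$ such that
for $r\ge R_*$
\[bZ_r\ge\frac u2,\qquad
D|Z_{rr}|\le\frac u{\lambda^2r^2}+\frac u{\lambda r^2}\le\frac u4,\]
so that $Z_t\le\NN[Z]$. If $r\le R_*$ and $\delta\cosh R_*\le\frac12$, then
$Z_t-\NN[Z]\le C\delta e^{-\nu(t-t_0)}$. Thus for $\nu=\frac14$ and $K$ large,
$Z-K\delta(1-e^{-(t-t_0)/4})$ is a subsolution wherever it is finite. We choose
$R_1$ large and apply Lemma~\ref{lem:comp}.
\end{proof}

Taking $\delta=1/\cosh R$ with $R\ge R_1$, we obtain
\begin{equation}\label{pers}
W(t_0,\cdot)\ge m\text{ on }[0,R]\quad\Longrightarrow\quad
W(t,r)\ge m-\frac{K+2}{\cosh R}\ge m-1\quad\text{for }t\ge t_0+4r.
\end{equation}

\subsection{Diffusion against the drift}

The next two lemmas bound the influence of the radius $R$ on the origin from
below and from above. Both bounds have the form
$\exp(-\lambda^2(R+O(1))^3/3)$.

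\begin{lem}[Gain at the origin]\label{lem:gain}
There are $C_1$ and $R_2$ such that the following holds for $R\ge R_2$ and
$\e_R=\exp(-\lambda^2(R+C_1)^3/3)$. Assume that $W(t_0,\cdot)\ge m+1$ on
$[R-1,R+1]$.
\begin{enumerate}[\upshape i)]
\item If $W\ge m$ in $[t_0,\infty)\times[0,R+1]$, then
$W(t_0+R,\cdot)\ge m+\e_R$ on $[0,R_1]$.
\item If $W\ge m$ in $[t_0,\infty)\times[0,R^4]$, then $W\ge m+\e_R/4$ in
$[t_0+5R^4,\infty)\times[0,R^4]$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $t_0=0$ and $m=0$.

\step{Step 1: proof of i).} Let $\phi(x)=(1-x^2)^2$. For $0\le t\le R-2$ and
$|r+t-R|<1$, so that $1<r<R+1$, set
\[Z=e^S\phi(r+t-R),\qquad S=\frac{\lambda^2}3\big(r^3-(R+2)^3\big)-MRt.\]
For large $R$ we have $Z\le1$ and $|Z_r|\le\lambda/(2r)$. By \eqref{Phi}, the
coefficient $D=D(r,\Phi_r+Z_r)$ then satisfies $D\ge c/r^2$ and
$|\lambda^2r^2D-1|\le C/r$. Using \eqref{b}, $\phi''=8-12\sqrt\phi$ and
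$|\phi'|\le4\sqrt\phi$, we find
\begin{align*}
e^{-S}(\NN[Z]-Z_t)&=D\phi''+(2\lambda^2r^2D+b-1)\phi'
+\big(D(\lambda^4r^4+2\lambda^2r)+b\lambda^2r^2+MR\big)\phi\\
&\ge\frac{8c}{r^2}-\frac{C\sqrt\phi}r+(MR-Cr)\phi.
\end{align*}
This is non-negative for a large universal $M$. Hence $W\ge Z$, and
\[W(R-2,\cdot)\ge\tfrac12\exp\big(-\lambda^2(R+2)^3/3-MR^2\big)
\qquad\text{on }[\tfrac32,\tfrac52].\]
Lemma~\ref{lem:pos} gives i) if $C_1$ is large.

\step{Step 2: proof of ii).} Let $\delta=\e_R/(2K)$. For large $R$ we have
$\delta\le\delta_0$, and $\e_R+\ln(1-\delta\cosh r)$ is non-positive for
$r\ge R_1$ and equals $-\infty$ for $r\ge R^4$. By i), it lies below
$W(R,\cdot)$. For $t\ge R+4R^4$ and $r\le R^4$, Lemma~\ref{lem:pers} gives
$W\ge\e_R-K\delta+\ln(1-\delta)\ge\e_R/4$.
\end{proof}

Given a large $\Lambda$, fix a non-decreasing $E\in C^1([0,\infty))$ with
$E(0)=0$ and $E(r)=\exp(\lambda^2(r-\Lambda)^3/3)$ for $r\ge2\Lambda$. For
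$0<\e\le1$ define
\[J(\e,r)=\frac\lambda2\int_0^r\frac{\e E}{1+\e E},\qquad
\RR(\e)=\Big(\frac3{\lambda^2}\ln\frac1\e\Big)^{1/3}.\]
The function $J$ is non-decreasing in both variables, and
\begin{equation}\label{J}
\frac\lambda4\big(r-2\Lambda-\RR(\e)\big)\le J(\e,r)\le\e\int_0^rE.
\end{equation}

\begin{lem}[Inner barrier]\label{lem:inner}
One can fix $\Lambda$ and $K'$ so that the following holds. If
$\e(t)\in(0,1]$ is $C^1$ and $\e'\ge-\e$, then
$Z=K'\int_{t_0}^t\e+J(\e(t),r)$ is a supersolution and $-Z$ is a subsolution.
\end{lem}
\begin{proof}
Let $\theta=\e E/(1+\e E)$ and $I=\int_0^r\theta(1-\theta)$. Then
$Z_t\ge K'\e-\frac\lambda2I$ and
$\pm\NN[\pm Z]=\frac\lambda2(D\theta_r+b\theta)$, where the coefficients are
those of \eqref{eqW} with $W_r=\pm\lambda\theta/2$. It suffices to show that
\[D\theta_r+b\theta+I\le C_\Lambda\e.\]
For $r\le2\Lambda$ this follows from \eqref{b}, since
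$\theta\le C_\Lambda\e r$ and $\theta_r\le C_\Lambda\e$.

For $r\ge2\Lambda$ we have $\theta_r=\lambda^2(r-\Lambda)^2\theta(1-\theta)$
and $D\le(\lambda r)^{-2}(1-\theta/2)^{-2}$. So
\[D\theta_r+b\theta\le\theta\Big[\Big(1-\frac\Lambda r\Big)
\frac{1-\theta}{(1-\theta/2)^2}-1+\frac Cr\Big].\]
Take $\Lambda$ large. If $\theta\le\frac12$, the right side is at most
$-2\theta/r$. As $(E/r)'\ge E$ on $[2\Lambda,\infty)$, we also have
$I\le C_\Lambda\e+\e E/r\le C_\Lambda\e+2\theta/r$. If $\theta\ge\frac12$, then
$(1-\theta)(1-\theta/2)^{-2}\le\frac89$ and the right side is at most
$-\theta/10$. The formula for $\theta_r$ gives
$I\le C_\Lambda\e+\theta/(\lambda\Lambda)^2$, which concludes the proof.
\end{proof}

\section{Waves coming from infinity}\label{s4}

Since $H_0(r,\sigma'(r))=1$, increasing functions of $t+\sigma(r)$ solve
$V_t=H_0(r,V_r)$. We show that they describe the incoming part of $U$ up to
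bounded errors.

\subsection{Estimate from above}

Set $\eta=\lambda/160$. We fix a convex function $\beta\in C^2(-\infty,b_0)$
which vanishes on $(-\infty,0]$, tends to $+\infty$ at $b_0<\infty$, and
satisfies $\beta''\le\eta(1+\beta'^2)$. For example, take
$\beta'=\tan\vartheta$, where $\vartheta$ is $C^1$, vanishes on $(-\infty,0]$,
satisfies $0\le\vartheta'\le\eta$ and first reaches $\pi/2$ at $b_0$.

\begin{pro}[Outer estimate]\label{pro:outer}
There are universal $R_0$ and $C_0$ with the following property. Let
$T,m\in\R$ and $G\in C^2(\R)$, with $\lambda/2\le G'\le1$ and $|G''|\le\eta$.
Assume that $W(t,R_0)\le m$ for $t\in[t_0,t_1]$, and that
$U(t_0,r)\le G(t_0+\sigma(r))$ whenever $t_0+\sigma(r)\le T+C_0$. Then
\[U(t,r)\le C_0+\max\big\{\lambda t+\Phi(r)+m,\ G(t+\sigma(r))\big\}\]
for $t\in[t_0,t_1]$, $r\ge R_0$ and $t+\sigma(r)\le T$.
\end{pro}
\begin{proof}
Let $s=t+\sigma(r)$ and $\zeta(x)=\eta^{-1}\ln(1+e^{\eta x})$. Define
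\begin{gather*}
V^1=\lambda\big(t-r-\ln(r-1)\big)+m-\frac Mr,\qquad V^2=G(s)+\frac Mr,\\
V=V^1+\zeta(V^2-V^1)+\beta(s-T).
\end{gather*}
If $R_0$ is large in terms of $M$, then for $r\ge R_0$ we have
\[-1\le V^1_r<0<V^2_r\le1,\qquad V^i_{rr}\le2\eta,\qquad
V^i_t-H_0(r,V^i_r)\ge\frac M{2r^2}.\]
Write $p=V_r$. Since $0\le\zeta'\le1$, and $H_0$ is convex and positively
homogeneous in $p$,
\[V_t\ge\frac\lambda2,\qquad V_t\ge H_0(r,p)+\frac M{2r^2}.\]
Moreover $\zeta''\le\eta$, $\sigma''\le\eta$ and $\beta'\le2(1+|p|)$, so
\[V_{rr}\le6\eta+\eta(1+\beta'^2)+\eta\beta'\le20\eta(1+p^2).\]
We now use \eqref{F}--\eqref{el2}. Where $|p|\le\lambda/8$, we get
$\F[V]\le\lambda/4+2/r+20\eta\le\lambda/2$. Where $|p|\ge\lambda/8$, we get
$\F[V]\le H_0+C_*/r^2$ with $C_*$ independent of $M$. With $M=2C_*$, the
function $V$ is therefore a supersolution in $\{r>R_0,\ s<T+b_0\}$.

By \eqref{Phi}, $V-\beta(s-T)$ differs from $\max\{\lambda t+\Phi+m,G(s)\}$ by
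a universally bounded amount. If $C_0\ge b_0$, Lemma~\ref{lem:comp} gives
$U\le V+C$, and the result follows.
\end{proof}

\subsection{Estimate from below}

\begin{pro}[Harnack type inequalities]\label{pro:harnack}
Assume {\rm(H)}. There is $L$, depending only on the supremum in {\rm(H1)} or on
$\tau$ in {\rm(H2)}, such that
\begin{equation}\label{har1}
U(t,r)\ge U(0,\rho)-L-L(t-\sigma(\rho))^+\quad\text{if }L\le r\le\rho-L,\ \
t\ge\sigma(\rho)-\sigma(r)+L,
\end{equation}
\begin{equation}\label{har2}
W(t,r)\ge U(0,\rho)-\lambda\sigma(\rho)-L\quad\text{if }\rho\ge L,\ \
t\ge\sigma(\rho)+4r+L.
\end{equation}
Here $U$ only needs to exist up to time $t$.
\end{pro}

Throughout this subsection, constants have the same dependence as $L$, and
$\ell=U(0,\rho)$. We begin by ruling out thin spikes.

\begin{lem}[No thin spikes]\label{lem:thick}
Assume {\rm(H)}. For $\rho\ge C$, there are a time $t'\in[-1,0]$ and an
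interval of length $c$ in $[\rho-C,\rho+C]$ on which $U(t',\cdot)\ge\ell-C$.
\end{lem}
\begin{proof}
Under (H1) we take $t'=0$. Assume (H2). By \eqref{el2}, the function
$\beta(|r-\rho|+2t)+2t$ is a supersolution for $t\le0$ and $r\ge2$. With
$I_0=[\rho-b_0-2,\rho+b_0+2]$, comparison gives
$\max_{I_0}U(t,\cdot)\ge\ell-2$ for all $t\in[-\tau,0]$. If
$\min_{I_0}U(t,\cdot)\ge\ell-3$ for one such $t$, we are done.

Otherwise set $f=F(U-\ell)$, with $F(x)=e^x/(1+e^x)$. Then
$\int_{I_0}|f_r|\ge c$ for all $t\in[-\tau,0]$. Since $|F''|\le F'\le1$,
equation \eqref{div} gives
\[rf_t\ge\Big(r-1-\frac\pi2\Big)|f_r|+\big(F'(U-\ell)\arctan(rU_r)\big)_r.\]
For a cut-off function $\chi$ of fixed shape centered at $\rho$, and $\rho$
large, we deduce
\[\frac d{dt}\int\chi\frac r\rho f\ge\frac12\int\chi|f_r|-\frac C\rho.\]
First take $\chi=1$ on $I_0$, supported in a slightly larger interval $I_1$.
This gives $\int_{I_1}f\ge c$ for $t\in[-\tau/2,0]$. Next take $\chi=1$ on
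$I_1$. As $0\le f\le1$, this gives $\int_{-\tau}^0\int_{I_1}|f_r|\le C$.

So at some time $t'$, both $\int_{I_1}f\ge c$ and $\int_{I_1}|f_r|\le C$ hold.
Cutting $I_1$ into $n$ equal intervals $I'$, we get
$c\le|I_1|(\max_{I'}\min_{I'}f+C/n)$. We conclude by choosing $n$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:harnack}]
After a bounded shift of time and a bounded change of $\ell$,
Lemma~\ref{lem:thick} lets us assume that $U(0,r)\ge\ell$ for
$s_0\le\sigma(r)\le s_1$, where $s_1-s_0\ge c$ and $|s_i-\sigma(\rho)|\le C$.

\step{Step 1: travelling inward.} Let $\psi(x)=\ln(1-e^{-x/2})$, so that
$\psi''=-\psi'/2-\psi'^2$. For $0\le t\le s_0-1$ and $s_0-t<\sigma(r)<s_1$, set
\[V=\ell+\psi(t+\sigma(r)-s_0)+\psi(s_1-\sigma(r))-k(t).\]
In this region $r>s_0-t\ge1$. Let $P$ and $Q$ be the values of $\psi'$ at the
two arguments. Then $p:=V_r=\sigma'(P-Q)$, and
\[q:=\min(P,Q)\le\bar q(t):=\psi'\big((t+s_1-s_0)/2\big).\]
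We have $H_0(r,p)\ge(P-Q)^+=P-q$ and
\[V_{rr}=\sigma''(P-Q)-\sigma'^2\Big(\frac{P+Q}2+P^2+Q^2\Big)
\ge-\frac{|p|}r-\frac{|p|}2-q-2p^2-3q^2.\]
By \eqref{F} and \eqref{el1}, $\F[V]\ge P-2q-3q^2-3r^{-2}$. Since $V_t=P-k'$,
we obtain a subsolution by taking $k(0)=0$ and
$k'=2\bar q+3\bar q^2+3(s_0-t)^{-2}$. This $k$ is bounded by $C$. Hence
\[U(t,r)\ge\ell-C\qquad\text{for }0\le t\le s_0-1,\quad
s_0-t+1\le\sigma(r)\le s_1-1.\]
This is \eqref{har1} for $t\le s_0-1$. By \eqref{el2}, the function
$\ln(1-(r-\bar r)^2)-3t$ is a subsolution in $|r-\bar r|<1$ for any
$\bar r\ge3$. Comparing with it from time $s_0-1$ on gives \eqref{har1} for
later times.

\step{Step 2: reaching the origin.} We claim that $V=\ln(r^2+t)$ is a
subsolution in $\{r^2+t>0\}$. Indeed $V_r/r=2V_t$, and $w=rV_r$ satisfies
$w_r/w^2=t/r^3$. So $(\arctan w)_r\ge0$ if $t\ge0$, and
$(\arctan w)_r\ge-1/r\ge-rV_t$ if $t<0$. The claim follows from \eqref{div}.

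Let $L\ge R_1$ be such that \eqref{har1} holds, and let $\rho\ge2L$. Put
$t_1=\sigma(\rho)+L$ and $t_2=t_1+L^2+1$. By \eqref{har1}, $U(t,L)\ge\ell-C$ on
$[t_1,t_2]$. In $\{r<L\}$ we compare $U$ with $\ell-C'+\ln(r^2+t-t_2+1)$, which
is $-\infty$ at $t=t_1$. We get $U(t_2,\cdot)\ge\ell-C'$ on $[0,L]$. Now
\eqref{pers} gives \eqref{har2}, after increasing $L$.
\end{proof}

\section{The rotation angle}\label{s5}

Theorem~\ref{th:angle} is the case $r=0$ of the next two propositions. We set
\[\hat\e_n=\exp\Big(-\frac{(d_n+A_n)^3}{24\lambda}\Big)\in(0,1],\qquad
\hat\e(t)=\sum_{n\ge0}\hat\e_n\sech(t-\sigma(n)).\]

\begin{pro}[Bound from above]\label{pro:up}
There is a universal $C$ such that, for $0\le t\le T-C$, we have
$W(t,r)\le A(T+C)+C$ if $r=0$ or if
$e^{-\lambda^2r^3/3}\ge\hat\e(t)+\sech(T-t)$.
\end{pro}

\begin{pro}[Bound from below]\label{pro:low}
Under {\rm(H)}, there is $C$ such that $W(t,r)\ge A(T)-C$ for all $T\ge0$ and
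$t\ge T+4r+C$.
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:up}]
We match the inner and outer barriers along a moving radius.

\step{Step 1: choice of the radius.} Let $y_0$ be a large universal constant,
$\e_*=e^{-y_0^3/(24\lambda)}$ and $y=A(T+C_0)+y_0$. Define
\[\e(s)=\e_*\sech(s-T)+\sum_{\sigma(n)\le T+C_0}
e^{-(d_n+y)^3/(24\lambda)}\sech(s-\sigma(n)),\qquad\varrho(s)=\RR(\e(s)).\]
By \eqref{An} and the inequality $(x+y_0)^3\ge x^3+y_0^3$ for $x\ge0$, the
coefficients in the sum add up to at most $\e_*$. Hence
\[\e\le2\e_*,\qquad\int_\R\e\le2\pi\e_*,\qquad|\e'|,|\e''|\le\e,\qquad
\e(t)\le\hat\e(t)+\sech(T-t).\]
The first two derivatives of $\varrho^3$ are thus universally bounded. For
large $y_0$, we get $\varrho\ge R_0$ and $|\varrho'|,|\varrho''|\le\eta$. So
\[G(s)=\lambda s+y+1-2\lambda\varrho(s)\]
is admissible in Proposition~\ref{pro:outer}. Keeping a single term of the sum
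shows that $2\lambda\varrho(\sigma(n))\le d_n+y$. By the definition of $d_n$,
\begin{equation}\label{init}
U_0(r)\le G(\sigma(r))\qquad\text{if }\sigma(r)\le T+C_0.
\end{equation}

Set $R(t)=\varrho(t)+2\Lambda+4(C_0+2)/\lambda$. By \eqref{J},
$J(\e(t),R(t))\ge C_0+2$. If $r\le R(t)$ and $y_0$ is large, then
$|\varrho(t+\sigma(r))-\varrho(t)|\le CR(t)/\varrho(t)^2\le1$. By \eqref{gap},
there is $m=y+C$, with $C$ universal, such that
\begin{equation}\label{Gm}
G(t+\sigma(r))\le\lambda t+\Phi(r)+m\qquad\text{for }r\le R(t).
\end{equation}
Finally, the first term of $\e$ gives $R(t)\le C(1+|T-t|^{1/3})$. So there is a
universal $C'$ such that $t+\sigma(R(t))\le T$ for $t\le T-C'$.

\step{Step 2: continuation argument.} Let $T\ge C'$. By \eqref{init} and
\eqref{Gm}, $W(0,\cdot)\le m$ on $[0,R(0)]$. Suppose that $W(t,R_0)\le m+2$ on
$[0,t_1]$, with $t_1\le T-C'$. Proposition~\ref{pro:outer} and \eqref{Gm} give
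$W(t,R(t))\le m+2+C_0$ on $[0,t_1]$. By Lemma~\ref{lem:inner},
\[W(t,r)\le m+K'\int_0^t\e+J(\e(t),r)\qquad\text{for }t\le t_1,\ r\le R(t).\]
If $y_0$ is large, this gives $W\le m+1$ in $[0,t_1]\times[0,R_0]$. By
continuity we may therefore take $t_1=T-C'$. Using Proposition~\ref{pro:outer}
for $r\ge R_0$, we conclude that $W\le m+2+C_0$ for $t\le T-C'$ and
$r\le R(t)$. This range contains all the radii in the statement.
\end{proof}

Before turning to the lower bound, we apply Proposition~\ref{pro:harnack} at a
point $\rho\in[n,n+1]$ where $d_n$ is attained. From \eqref{har2}, or from
\eqref{pers} for the finitely many $n<L$, we get
\begin{equation}\label{direct}
W(t,r)\ge-d_n-C\qquad\text{for }t\ge\sigma(n)+4r+C.
\end{equation}
Set $t_{n,R}=\sigma(n)-\sigma(R)+L+2$. From \eqref{har1} and \eqref{gap}, there
is $C_2$ such that
\begin{equation}\label{pass}
W(t_{n,R},\cdot)\ge2\lambda R-d_n-C_2\quad\text{on }[R-1,R+1],\qquad
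\text{if }L+1\le R\le n-L-1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:low}]
Let $y=A(T)$ and $S_j=\{n:\sigma(n)\le T,\ d_n+y\le j+1\}$. By \eqref{An},
$\sum_{j\ge0}|S_j|e^{-j^3/(24\lambda)}\ge1$. So there is an integer $j\ge0$
with
\[|S_j|\ge2^{-j-1}e^{j^3/(24\lambda)}.\]
Let $j_0$ be a large constant, independent of $T$. If $j\le j_0$, we conclude
by applying \eqref{direct} to any $n\in S_j$.

Assume $j>j_0$. Set $R=(j-1)/(2\lambda)-C_1$, so that
$\e_R=e^{-(j-1)^3/(24\lambda)}$. Choose $n_0<\dots<n_P$ in $S_j$ with
$n_{i+1}-n_i\ge20R^4$ and $P\ge|S_j|/(21R^4)-1$. For $1\le i\le P$ put
$t_i=t_{n_i,R}$. If $j_0$ is large, then
\[(P-1)\e_R\ge j^2,\qquad t_1\ge\sigma(n_0)+5R^4,\qquad
t_{i+1}\ge t_i+5R^4,\qquad t_P\le T.\]
Let $m_i$ be the infimum of $W$ over $[t_i,\infty)\times[0,R^4]$. This sequence
is non-decreasing, and \eqref{direct} with $n=n_0$ gives $m_1\ge y-j-C$. By
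\eqref{pass},
\[W(t_i,\cdot)\ge m_*+1\quad\text{on }[R-1,R+1],\qquad
\text{where }m_*=y-3-2\lambda C_1-C_2.\]
As long as $m_i\le m_*$, Lemma~\ref{lem:gain} ii) gives
$m_{i+1}\ge m_i+\e_R/4$. Hence $m_P\ge\min(m_*,m_1+j^2/4)=m_*$. We conclude with
\eqref{pers}.
\end{proof}

\section{A Liouville result}\label{s6}

\subsection{A contraction property}

We say that $W$ is \emph{$(\omega,\delta)$-flat} at time $t$ on $[0,R]$ if, for
some $m$,
\[|W(t,r)-m|\le\omega+J(\delta,r)\qquad\text{for }0\le r\le R.\]
The number $m$ can always be taken in the range of $W(t,\cdot)$ on $[0,R]$.

\begin{lem}[Contraction]\label{lem:contr}
There are universal $\delta_1\in(0,1)$, $\gamma\ge2$ and $R_3\ge5$ such that the
following holds for $0<\delta\le\delta_1$, $\omega\ge\gamma\delta$ and
$R\ge R_3+1$. Assume that $W$ is $(\omega,\delta)$-flat at time $t_0$ on
$[0,R]$, and that its oscillation in $Q=[t_0,t_0+2]\times[0,R]$ is at most
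$J(\delta e^{-2},R)$. Then $W$ is $(\omega-\delta,\delta/2)$-flat at time
$t_0+2$ on $[0,R]$, and
\begin{equation}\label{incr}
|W(t,r)-W(t_0,0)|\le2\omega+K'\delta+J(\delta,r)\qquad\text{in }Q.
\end{equation}
\end{lem}
\begin{proof}
Lemma~\ref{lem:inner} with $\e=\delta e^{t_0-t}$ gives
\begin{equation}\label{lyap}
|W-m|\le\omega+K'\delta+J(\delta e^{t_0-t},r)\qquad\text{in }Q,
\end{equation}
and \eqref{incr} follows. Since $J(\delta,r)/\delta\to\frac\lambda2\int_0^rE$
as $\delta\to0$, we can fix $R_3$ such that, for small $\delta$,
\begin{equation}\label{room}
J(\delta/2,r)-J(\delta e^{-2},r)\ge(2K'+2)\delta
\end{equation}
at $r=R_3$. The left side is non-decreasing in $r$, so \eqref{room} holds for
all $r\ge R_3$.

By \eqref{lyap}, $|W-m|\le\omega+C\delta$ for $r\le R_3+1$. We apply
Lemma~\ref{lem:osc}. The two signs are treated alike, so suppose that
\[W(t_0+2,\cdot)-m\le\omega+C\delta-c\min(\omega,1)\qquad\text{on }[0,R_3].\]
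If $\gamma$ is large and $\gamma\delta_1\le1$, the right side is at most
$\omega-(K'+2)\delta$. Set $m'=m-(K'+1)\delta$. Then
\[|W(t_0+2,r)-m'|\le\omega-\delta+J(\delta/2,r)\qquad\text{on }[0,R].\]
Indeed, the upper bound on $W$ has just been proved for $r\le R_3$, and follows
from \eqref{lyap} and \eqref{room} for $r\ge R_3$. The lower bound follows from
\eqref{lyap}.
\end{proof}

\begin{cor}[Flattening]\label{cor:flat}
Let $W_k$ be solutions of \eqref{eqW} whose oscillation in $[-k,0]\times[0,k]$
is at most $M$, independently of $k$. Then $W_k-W_k(0,0)\to0$ locally uniformly
in $(-\infty,0]\times[0,\infty)$.
\end{cor}
\begin{proof}
Fix $\delta\le\delta_1$, and then $R\ge R_3+1$ with $J(\delta e^{-2},R)\ge M$.
For $k\ge R$, the function $W_k$ is $(M,\delta)$-flat on $[0,R]$ at all times in
$[-k,0]$. Iterating Lemma~\ref{lem:contr}, it is $(\gamma\delta,\delta)$-flat
at all times in $[-k+2M/\delta+2,0]$. By \eqref{incr} and \eqref{J}, on a given
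compact set $|W_k-W_k(0,0)|\le C\delta$ for large $k$, with $C$ independent of
$\delta$.
\end{proof}

\subsection{Ancient solutions}

\begin{proof}[Proof of Theorem~\ref{th:liou}]
By Corollary~\ref{cor:flat}, it is enough to show that $W$ is bounded.
Proposition~\ref{pro:harnack} applies from any initial time, with $\tau=1$ and
a universal $L$. From \eqref{locosc} and \eqref{pers} we get
\begin{equation}\label{mono}
W(t,r)\ge W(t_0,0)-C\qquad\text{for }t_0+4r\le t\le0.
\end{equation}

\step{Step 1: there is no incoming wave.} Fix $T,M>0$ and let
$G(s)=\lambda s/2-M$. We claim that, if $t_0$ is sufficiently negative,
\begin{equation}\label{noin}
U(t_0,\rho)\le G(s)\qquad\text{whenever }s:=t_0+\sigma(\rho)\le T+C_0.
\end{equation}
If $s\le-L$, then $U(t_0,\rho)\le\lambda s+W(0,0)+C$. This follows from
\eqref{har2} when $\rho\ge L$, and from \eqref{mono} and \eqref{locosc} when
$\rho\le L$. So \eqref{noin} holds for $s\le-S$, with $S>0$ independent of
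$t_0$.

Since $U(0,\cdot)$ is not bounded from below, there is $r_*\ge L$ with
\[\sigma(r_*)\ge T+C_0+L,\qquad U(0,r_*)\le G(-S)-L-LS.\]
If $-S\le s\le T+C_0$ and $t_0$ is sufficiently negative, then
$\rho\ge r_*+L$. So \eqref{har1} gives
$U(t_0,\rho)\le U(0,r_*)+L+LS\le G(s)$, and the claim is proved.

\step{Step 2: conclusion.} Fix $t\le0$. By \eqref{mono} and \eqref{locosc},
$W(t',R_0)\le W(t,0)+C$ for all $t'\le t$. We apply
Proposition~\ref{pro:outer} on $[t_0,t]$ and let $M,T\to\infty$. Using
\eqref{locosc} for $r\le R_0$, we obtain
\[W(t,r)\le W(t,0)+C\le W(0,0)+C\qquad\text{for all }t\le0,\ r\ge0.\]
In particular $W$ is bounded from above. We may thus compare it on $[t,0]$ with
the barrier of Lemma~\ref{lem:inner} for constant $\e$, which is unbounded as
$r\to\infty$. Letting $\e\to0$ gives $W(0,0)\le\sup_rW(t,r)\le W(t,0)+C$.
Together with \eqref{mono}, this bounds $W$ from below.
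\end{proof}

\section{Long time convergence}\label{s7}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
We start with the last assertion.

\step{Step 1: proof of iii).} Assume $d_n+A_n\to\infty$. Then $\hat\e_n\to0$
and $\hat\e(t)\to0$. By \eqref{An},
\[1-\hat\e_n=\sum_{k<n}e^{-(d_k+A_n)^3/(24\lambda)}
\le e^{-(A_n-A_{n-1})^3/(24\lambda)}.\]
So $A_n-A_{n-1}\to0$, and $A(t+t')-A(t)\to0$ for each fixed $t'$.

Given $k$, choose $T_k$ large, with $\sech T_k<e^{-\lambda^2k^3/3}$. We apply
Proposition~\ref{pro:up} with $T=t+T_k$, and Proposition~\ref{pro:low}. For all
large $t$, they give $|W-A(t)|\le C$ in $[t-k,t]\times[0,k]$, with $C$
independent of $k$. By Corollary~\ref{cor:flat}, $W(t+t',r)-W(t,0)\to0$ locally
uniformly for $t'\le0$. A shift of $t$ gives the same for $t'\ge0$.

Conversely, assume this convergence and fix $R\ge L+1$. Let $C$ be the constant
of Theorem~\ref{th:angle}. By \eqref{pass}, as $n\to\infty$,
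\[A_n+C\ge W(\sigma(n)-C,0)=W(t_{n,R},R)+o(1)\ge2\lambda R-d_n-C_2+o(1).\]
Since $R$ is arbitrary, $d_n+A_n\to\infty$.

\step{Step 2: proof of i).} We have $\sup_nA_n\le y$ if and only if the sum in
\eqref{series} is at most $1$. By dominated convergence, \eqref{series} is
therefore equivalent to the boundedness of $A$. If it fails,
Proposition~\ref{pro:low} shows that $W\to+\infty$ locally uniformly.

If it holds, then $W(t,0)$ is bounded by Theorem~\ref{th:angle}. Also
$d_n\to\infty$, so iii) applies. Let $a=\limsup_{t\to\infty}W(t,0)$. Along some
sequence of times, $W$ tends to $a$ uniformly on every $[0,R]$. By
\eqref{pers}, $\liminf_{t\to\infty}W(t,0)\ge a-(K+2)/\cosh R$ for all
$R\ge R_1$. Hence $W(t,0)\to a$, and iii) gives local uniform convergence.

\step{Step 3: sufficiency in ii).} If $\liminf n^{-1/3}d_n>0$, then
\eqref{series} holds and $\hat\e_n\le Ce^{-cn}$. So
$\hat\e(t)+\sech t\le Ce^{-2\mu t}$ for some $\mu>0$. Set
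$R(t)=\RR(e^{-\mu t})$, which is a multiple of $t^{1/3}$. By
Proposition~\ref{pro:up} with $T=2t$, and by \eqref{pers}, there is $M$ such
that $|W(t,r)|\le M/2$ for $r\le R(t)$ and $t$ large.

Let $q=\max(1-1/\gamma,e^{-\mu})\in[\frac12,1)$, $\delta_k=\delta_1q^k$ and
$t_k=t_0+2k$. Take $t_0$ large. Then
$\RR(\delta_ke^{-2})\le2^{-1/3}R(t_k)$, and \eqref{J} gives
\[J(\delta_ke^{-2},R(t_k))\ge M\qquad\text{for all }k\ge0.\]
We claim that $W$ is $(\gamma\delta_k,\delta_k)$-flat at time $t_k$ on
$[0,R(t_k)]$. For $k=0$ this follows from i), since $J(\delta_1,r)\ge M$ outside
a fixed interval. If it holds for $k$, then Lemma~\ref{lem:contr} gives
$(\gamma\delta_{k+1},\delta_{k+1})$-flatness at time $t_{k+1}$ on $[0,R(t_k)]$.
This extends to $[0,R(t_{k+1})]$ because $J(\delta_{k+1},R(t_k))\ge M$.

By \eqref{incr}, $|W(t,r)-W(t_k,0)|\le C_Rq^k$ for $t\in[t_k,t_{k+1}]$,
$r\le R$ and $k$ large. Summing over $k$ gives exponential convergence.

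\step{Step 4: necessity in ii).} We may assume $a=0$ and $\nu\le\frac14$. Let
$Z$ be as in Lemma~\ref{lem:pers}, with $\delta=\delta_0$. Since
$Z\le-\delta_0e^{-\nu(t-t_0)}$, we have $W\ge Z$ in $[t_0,\infty)\times[0,R_1]$
if $t_0$ is large. As $Z(t_0,r)=-\infty$ for $r\ge R_1$, comparison gives
$W\ge Z$ for all $r$. Thus
\[W(t,r)\ge-Ce^{-\nu t/2}\qquad\text{for }r\le\nu t/2\text{ and }t\text{ large}.\]
Set $R=(d_n+C_2+1)/(2\lambda)$, which tends to infinity with $n$ by i). We must
show that $R\ge cn^{1/3}$ for large $n$, and may assume $R\le\nu n/5$. Then
$t_{n,R}\ge n/2$, and $W\ge m:=-Ce^{-\nu n/4}$ in
$[t_{n,R},\infty)\times[0,R+1]$. By \eqref{pass}, $W(t_{n,R},\cdot)\ge1$ on
$[R-1,R+1]$. Lemma~\ref{lem:gain} i) gives
\[\e_R\le W(t_{n,R}+R,0)-m\le Ce^{-\nu n/4},\]
which is the required bound on $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
In case i), $\liminf d_n/n>0$ and Theorem~\ref{th:conv} ii) applies. For the
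other cases we use the following bounds, valid for $n\ge2$:
\[c_*\Big(\ln\frac n2\Big)^{1/3}-\max_{n/2\le k\le n}d_k\ \le\ A_n\ \le\
C+\max_{k\le n}\Big(c_*(\ln(k+1))^{1/3}-d_k\Big).\]
The first holds because one of the terms of \eqref{An} with $n/2\le k\le n$ is
at most $2/n$. The second holds because
$\sum_{k\ge1}\exp(-((\ln k)^{1/3}+C)^3)\le1$ for large $C$.

In case ii), $d_n=c(\ln n)^{1/3}+O(1)$, and these bounds together with
$A_n\ge A_0$ give $A_n=(c_*-c)^+(\ln n)^{1/3}+O(1)$. In case iii),
$d_n=-\lambda\ln n+O(1)$ and $A_n=\lambda\ln n+c_*(\ln n)^{1/3}+O(1)$. In both
cases $d_n+A_n\to\infty$. In case iv), $d_n/n\to\lambda-\mu$, and the upper
bound together with $A_n\ge\max(-d_0,-d_n)$ gives $A_n/n\to(\mu-\lambda)^+$.
Since $\sigma(n)/n\to1$, Theorems~\ref{th:conv} and \ref{th:angle} give all the
assertions.
\end{proof}

\end{document}
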